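\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Commensurators of non-free Kleinian groups\\ without Cannon--Thurston maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\HH}{{\bf H}^3}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\PSL}{\mathrm{PSL}(2,{\bf C})}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\section{Introduction}

Two subgroups of a group $G$ are {\em commensurable} if their intersection has
finite index in each. The {\em commensurator} of $\Gamma<G$ consists of those
$g\in G$ for which $\Gamma$ and $g\Gamma g^{-1}$ are commensurable. Margulis
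\cite{Ma} showed that, among irreducible lattices in semi-simple Lie groups,
the arithmetic ones are distinguished by having dense commensurator. Greenberg
and Shalom asked whether any other discrete Zariski dense subgroup can have dense
commensurator. See \cite{BFML} for the history of this question, and
\cite{KM}, \cite{FML} for normal subgroups of lattices.

Here $G=\PSL$, and we write $C(\Gamma)$ for the commensurator. A Kleinian
group is of the {\em first kind} if its limit set is all of $S^2_\infty$.
Greenberg \cite{Gr} proved that $[C(\Gamma):\Gamma]<\infty$ when $\Gamma$ is
a finitely generated non-elementary Kleinian group whose limit set is neither
$S^2_\infty$ nor a round circle. Our purpose is to give an elementary proof of
the following result on groups of the first kind, which is the main theorem of
Leininger, Long and Reid \cite{LLR}.

\begin{theorem}\label{main}
Suppose that $\Gamma$ is a Kleinian group of the first kind and of infinite
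co-volume, and that it is finitely generated, torsion-free, not free, and without
parabolics. Then $C(\Gamma)$ is discrete.

The index $[C(\Gamma):\Gamma]$ is infinite exactly when $\Gamma$ is a fibre
group, and $C(\Gamma)$ is then a lattice.
\end{theorem}

As in \cite{LLR}, a {\em fibre group} is the group of a fibre, regular or
singular, in a fibration of a finite volume hyperbolic $3$-manifold over a
$1$-orbifold.

We know of two earlier proofs: the original one, and that of Mj \cite{Mj1},
which also allows free groups and parabolics. Both rest on the existence of
Cannon--Thurston maps and their description by ending laminations \cite{Mj2},
\cite{Mj3}, and hence on the model manifolds of \cite{Mi}, \cite{BCM}. Both also
use the Tameness Theorem \cite{A}, \cite{CG} and the Covering Theorem \cite{Ca}.
Mj's deduction is short once these theorems are granted. The proof below uses
none of them, and involves no laminations or pleated surfaces. What it does use
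is classical, and is listed in \S\ref{S:facts}.

The place of the Cannon--Thurston map is taken by Theorem \ref{notdense}, which
is proved by averaging functions over unit balls. Informally, it says this.

\begin{quote}
{\em If a compact surface cuts a hyperbolic $3$-manifold into two parts of infinite
volume, then the commensurations which preserve the cut up to a compact error
are not dense.}
\end{quote}

Repeated averaging of the indicator function of one part produces functions whose
oscillation on a fixed ball is arbitrarily large, while a compact error
contributes only a bounded oscillation. After rescaling the error disappears, and
we are left with a non-constant function whose increments are preserved by the
commensurations. A dense group admits no such function. The rest of the proof is
a count of cosets.

Several of the ideas have precedents. The ends of $\HH/\Gamma$ are already used
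as a source of commensurability invariants in \cite[\S 3.1]{LLR}, and harmonic
functions on degenerate ends go back to Sullivan \cite{Su}. The work closest to
Theorem \ref{notdense} is that of Koberda and Mj \cite{KM}. Following an idea
they attribute to Agol and Venkataramana, they obtain discreteness from an
invariant harmonic $1$-form. Their form comes from Hodge theory for an ambient
arithmetic lattice, which is not available here. Rescaling a heat flow or random
walk to produce a harmonic function is a familiar device \cite{KS}, \cite{ST},
and cocycles of commensurated subgroups are studied in \cite{Sh}. Lemma
\ref{small} is a version of the boundedness of recurrent potential kernels (see
\cite{Re}), and \S\ref{S:infinite} adapts the standard analysis of two-ended
groups (see \cite{SW}).

\section{Compact Cores and Their Sides}

This section fixes notation and constructs an action of $C(\Gamma)$ on the lifts
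to $\HH$ of the ends of $\HH/\Gamma$.

\subsection{}\label{S:facts}

Fix $o\in\HH$. For a Kleinian group $J$, a subset of $\HH$ is {\em $J$-bounded}
if it lies within a bounded distance of $Jo$, that is, if its image in $\HH/J$
is relatively compact. It then lies within a bounded distance of every non-empty
$J$-invariant set. Commensurable groups have the same bounded sets.

We use the following standard facts.

\begin{enumerate}
\item[(F1)] A hyperbolic $3$-manifold with finitely generated fundamental group has
a {\em compact core}: a compact $3$-dimensional submanifold whose inclusion is a
homotopy equivalence \cite{Sc}.

\item[(F2)] In a hyperbolic $3$-manifold without cusps, each component of the
Margulis thin part is compact.

\item[(F3)] A subgroup of $\PSL$ which is neither discrete nor dense preserves a
point of $\HH$, a set of one or two points of $S^2_\infty$, or a round circle.
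(It normalizes the identity component of its closure, which is solvable or
conjugate to $\mathrm{PSU}(2)$ or $\mathrm{PSL}(2,{\bf R})$.) The normalizer of a
non-elementary Kleinian group is discrete.

\item[(F4)] If $M$ is a compact aspherical manifold, possibly with boundary, and
$H^k_c(\widetilde M;\ZZ)=0$ for all $k\geq 2$, then $\pi_1(M)$ is free. Indeed, it
has cohomological dimension at most one \cite[VIII.6.7, VIII.7.5]{Br}, and
Stallings' theorem \cite{St2} applies.
\end{enumerate}

To recognize fibre groups we use the fibration theorem of Stallings \cite{St1}
and Hempel--Jaco \cite{HJ}; see \cite[Chapter 11]{He}.

\begin{theorem}\label{fibration}
Let $\HH/\Delta$ be a closed orientable hyperbolic $3$-manifold, and let
$\Gamma_0$ be a finitely generated normal subgroup of $\Delta$.
\begin{enumerate}
\item If $\Delta/\Gamma_0\cong\ZZ$, then $\HH/\Delta$ fibres over the circle, and
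$\Gamma_0$ is the group of a fibre.
\item If $\Delta/\Gamma_0$ is infinite dihedral, then $\HH/\Delta$ is a union of two
twisted $I$-bundles whose common boundary has group $\Gamma_0$. Thus it fibres
over the mirrored interval, and the preimage in $\Delta$ of any subgroup of order
two is the group of a singular fibre.
\end{enumerate}
\end{theorem}

\subsection{}\label{S:sides}

From now on $\Gamma$ is as in Theorem \ref{main}. Let $M$ be a compact core of
$N=\HH/\Gamma$, and let $\widetilde M\subset\HH$ be its preimage, which is
contractible. A {\em side} of $\widetilde M$ is a component $A$ of
$\HH\setminus\inte\widetilde M$, and $\Gamma_A$ denotes its stabilizer in
$\Gamma$. The quotient $A/\Gamma_A$ is one of the finitely many components of
$N\setminus\inte M$. Hence $\partial A/\Gamma_A$ is compact, and there are
finitely many $\Gamma$-orbits of sides. There is at least one side, since $N$ is
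not compact.

\begin{lemma}\label{oneend}
Let $A$ be a side. Then $\partial A$ is connected, and for every $J<\Gamma_A$ the
manifold $A/J$ is non-compact and has one end.
\end{lemma}

\noindent{\bf Proof:}~The inclusion $\widetilde M/J\to\HH/J$ is a homotopy
equivalence, so excision gives $H_k(A/J,\partial A/J)=0$ for all $k$. Taking
$J$ trivial and $k=0,1$ shows that $\partial A$ is connected. Taking $k=3$ shows that
$A/J$ is not compact. Taking $k=2$ gives $H^1_c(A/J)=0$ by Lefschetz duality, so
$A/J$ has at most one end.\qed

\medskip

In particular $A$ is not $\Gamma_A$-bounded. Also $\Gamma_A$ is finitely
generated, being a quotient of the fundamental group of the closed surface
$\partial A/\Gamma_A$.

\begin{lemma}\label{large}
Let $A$ be a side.
\begin{enumerate}
\item Both $A/\Gamma_A$ and $(\HH\setminus A)/\Gamma_A$ have infinite volume.
\item Every subgroup of $\PSL$ containing $\Gamma_A$ is discrete or dense.
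\end{enumerate}
\end{lemma}

\noindent{\bf Proof:}~(1) By (F2), a proper ray in $A/\Gamma_A$ cannot stay in the
thin part of $N$ from some time on. So $A/\Gamma_A$ contains a divergent sequence of
thick points, and hence infinitely many disjoint embedded balls of a fixed radius.

For the complement, it is now enough to find a second side. If $A$ were the only
one, $\partial\widetilde M=\partial A$ would be connected. Then
$H^k_c(\widetilde M)\cong H_{3-k}(\widetilde M,\partial\widetilde M)$ would vanish
for $k\geq2$, and $\Gamma$ would be free by (F4).

(2) Otherwise, by (F3), $\Gamma_A$ is elementary or preserves a round circle.
Being finitely generated and without parabolics, it is then convex cocompact:
$(\HH\cup\Omega)/\Gamma_A$ is compact, where $\Omega$ is its domain of
discontinuity. Since $A/\Gamma_A$ is not compact, $A$ accumulates at a point of
$\Omega$. A small half-space about this point misses the $\Gamma_A$-bounded set
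$\partial A$, and so lies in $A$. But $\Gamma$ is of the first kind, so every
half-space meets $\inte\widetilde M$. This is a contradiction.\qed

\subsection{}\label{S:action}

For $Y,Y'\subset\HH$, write $Y\sim Y'$ if the two sets are at finite Hausdorff
distance, and so are their complements. This equivalence relation is preserved
by isometries. If $A$ is a side and $Y\sim A$, then the symmetric difference
$Y\sd A$ lies within a bounded distance of $\partial A$, and so is
$\Gamma_A$-bounded. In particular distinct sides, being disjoint, are not
equivalent.

\begin{lemma}\label{action}
If $g\in C(\Gamma)$ and $A$ is a side, then $gA$ is equivalent to a unique side.
\end{lemma}

\noindent{\bf Proof:}~Put $\Gamma'=\Gamma\cap g\Gamma g^{-1}$ and
$N'=\HH/\Gamma'$. Choose a compact submanifold $K\subset N'$ whose interior
contains the compact sets $\widetilde M/\Gamma'$ and $g\widetilde M/\Gamma'$. The
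image of $gA$ in $N'$ is non-compact and has its boundary in $\inte K$, so it
contains a non-compact component of $N'\setminus\inte K$. Let $W\subset gA$ be a
component of the preimage of this, and let $J$ be its stabilizer in $\Gamma'$.

Since $W$ is connected and misses $\widetilde M$, it lies in a side $A'$, and
$J<\Gamma_{A'}$. Now $W/J$ is a closed non-compact subset of $A'/J$ with compact
frontier, and $A'/J$ has one end. Hence $A'\setminus W$ is $J$-bounded, which
gives $W\sim A'$. The same argument for the side $gA$ of $g\widetilde M$ gives
$W\sim gA$.\qed

\medskip

Denote this side by $g\cdot A$. We obtain an action of $C(\Gamma)$ on the set of
sides which extends that of $\Gamma$. Let $C_A$ be the stabilizer of $A$, so that
$C_A\cap\Gamma=\Gamma_A$. For $g\in C_A$ we have
$g\Gamma_Ag^{-1}=C_A\cap g\Gamma g^{-1}$ and $gA\sim A$. Therefore
\begin{equation}\label{stab}
C_A<C(\Gamma_A),\quad\mbox{and}\quad gA\sd A\ \mbox{ is $\Gamma_A$-bounded for all }
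g\in C_A.
\end{equation}

\section{Proof of Theorem \ref{main}}

We first show that every $C_A$ is discrete. There are then two cases, according
to whether or not all of the indices $[C_A:\Gamma_A]$ are finite.

\subsection{The stabilizer of a side is discrete.}\label{S:average}

\begin{theorem}\label{notdense}
Let $\Theta$ be a torsion-free Kleinian group, and let $A\subset\HH$ be a closed
$\Theta$-invariant set whose frontier $\partial A$ is $\Theta$-bounded. Assume that
$A/\Theta$ and $(\HH\setminus A)/\Theta$ both have infinite volume. Let
$D<C(\Theta)$ be a subgroup such that $gA\sd A$ is $\Theta$-bounded for all
$g\in D$.

Then $D$ is not dense in $\PSL$.
\end{theorem}

Together with (\ref{stab}) and Lemma \ref{large}, this gives:

\begin{corollary}\label{discrete}
For every side $A$, the group $C_A$ is discrete.
\end{corollary}

We need some notation. Let $Pf(x)$ be the mean value of $f$ over the unit ball
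about $x\in\HH$, and let $\osc_Bf=\sup_Bf-\inf_Bf$. For a bounded Borel function
$f$ and $0<r<1$, put
\[
R_rf=\sum_{k\geq0}r^kP^kf .
\]
The operators $P$ and $R_r$ commute with isometries. Since $R_rf=f+rPR_rf$,
\begin{equation}\label{resolvent}
R_rf-PR_rf=f-(1-r)PR_rf .
\end{equation}
If $0\leq f\leq1$, then both terms on the right take values in $[0,1]$, and so
\begin{equation}\label{defect}
|R_rf-PR_rf|\leq1 .
\end{equation}

\begin{lemma}\label{small}
Let $J$ be a Kleinian group and $Y$ a $J$-invariant, $J$-bounded Borel set. Then
$\sup_r\osc_BR_r1_Y<\infty$ for every ball $B$.
\end{lemma}

\noindent{\bf Proof:}~We may assume that $Y\neq\emptyset$ and, after enlarging $B$,
that $Y\subset JB$. Put $v=R_r1_Y$, $m=\sup v$ and $w=m-v\geq0$. Outside $Y$ we
have $v=rPv\leq rm<m$, so $m=\sup_Yv$. As $v$ is $J$-invariant, there is $x\in B$
with $w(x)\leq1$. By (\ref{defect}) we have $|w-Pw|\leq1$, and hence
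$P^kw(x)\leq k+1$ for every $k$.

Fix an integer $k>\diam B+1$. The integral kernel of $P^k$ is continuous, and is
positive at pairs of points less than $k$ apart. Since $w\geq 0$, there is therefore a
constant $c$, depending only on $B$ and $k$, such that $Pw(y)\leq c\,P^kw(x)$ for all
$y\in B$. Thus $0\leq w\leq1+c(k+1)$ on $B$, for every $r$.\qed

\begin{lemma}\label{big}
For $A$ as in Theorem \ref{notdense}, there is a ball $B$ such that
$\sup_r\osc_BR_r1_A=\infty$.
\end{lemma}

\noindent{\bf Proof:}~Put $u=1_A$, $U=R_ru$ and $V=(1-r)PU$. Then $0\leq V\leq1$,
and (\ref{resolvent}) reads $U-PU=u-V$. These functions descend to $\HH/\Theta$.
There $P$ has a symmetric kernel $p(x,y)\geq0$ which has integral $1$ in each
variable and vanishes when $d(x,y)>1$. Let $A_+$ and $A_-$ be the images of $A$ and
of its complement, and let $K$ be the closed $1$-neighbourhood of
$\partial A/\Theta$, which is compact.

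The function $Pu-u$ vanishes outside $K$, and $\|P^ku-u\|_1\leq k\|Pu-u\|_1$. Hence
$U-u/(1-r)=\sum_kr^k(P^ku-u)$ is integrable. Also
$\iint p(x,y)|u(x)-u(y)|=\|Pu-u\|_1<\infty$. It follows that
\[
F(x,y)=p(x,y)\bigl(U(x)-U(y)\bigr)
\]
is integrable. Being antisymmetric, it has integral zero over $A_+\times A_+$ and
over $A_-\times A_-$. Integrating the identity $\int F(x,y)\,dy=u(x)-V(x)$ over
$A_+$, and then over $A_-$, we find
\begin{equation}\label{flux}
\int_{A_+}(1-V)=\int_{A_-}V=\iint_{A_+\times A_-}F\ \leq\ \vol(K)\,\osc_KU .
\end{equation}
The inequality holds because, on $A_+\times A_-$, the kernel $p$ vanishes outside
$K\times K$.

Suppose that the lemma fails. Then the right side of (\ref{flux}) is bounded
independently of $r$, and the oscillation of $V$ on every ball tends to $0$ as
$r\to1$. So along some sequence $r\to1$, the functions $V$ converge pointwise to a
constant $a\in[0,1]$. By Fatou's lemma, $\int_{A_+}(1-a)$ and $\int_{A_-}a$ are both
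finite. Since $A_+$ and $A_-$ have infinite volume, the first forces $a=1$ and the
second forces $a=0$, a contradiction.\qed

\medskip

\noindent{\bf Proof of Theorem \ref{notdense}:}~Suppose that $D$ is dense. By Lemma
\ref{big} there are an open ball $B$ and functions $U_n=R_{r_n}1_A$ with
$m_n=\osc_BU_n\to\infty$. Put
\[
f_n=\frac{U_n-U_n(o)}{m_n},
\]
so that $f_n(o)=0$ and $\osc_Bf_n=1$. For $g\in D$ we have
\[
U_n\circ g-U_n=R_{r_n}1_{g^{-1}A\setminus A}-R_{r_n}1_{A\setminus g^{-1}A}.
\]
Lemma \ref{small} applies to both terms, with $J=\Theta\cap g^{-1}\Theta g$. Hence
\begin{equation}\label{almost}
\osc_{B'}(f_n\circ g-f_n)\to0\quad\mbox{for every $g\in D$ and every ball $B'$.}
\end{equation}

In particular $\osc_{gB}f_n\to1$ for each $g\in D$. By density these balls $gB$
cover $\HH$, so every ball about $o$ lies in a connected union of finitely many of
them. It follows that the $f_n$ are uniformly bounded on every ball, and hence that
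the $Pf_n$ are equicontinuous on every ball. Moreover $|f_n-Pf_n|\leq1/m_n$ by
(\ref{defect}). By the Arzel\`a--Ascoli theorem, a subsequence of $f_n$ converges
locally uniformly to a continuous function $f$, and $\osc_Bf=1$.

By (\ref{almost}), $f\circ g-f$ is constant for every $g\in D$, and so by continuity
for every $g\in\PSL$. If $g$ fixes a point of $\HH$, the constant is zero. But any
two points of $\HH$ are exchanged by a half-turn. So $f$ is constant, a
contradiction.\qed

\subsection{The case that every index is finite.}\label{S:finite}

\begin{proposition}\label{finite}
If $[C_A:\Gamma_A]<\infty$ for every side $A$, then $[C(\Gamma):\Gamma]<\infty$.
\end{proposition}

\noindent{\bf Proof:}~Fix a side $A$. Its $C(\Gamma)$-orbit is a finite union of
$\Gamma$-orbits, with representatives $A_i=g_i\cdot A$, say. Then
$C(\Gamma)=\bigcup_i\Gamma\,C_{A_i}\,g_i$, and each $\Gamma\,C_{A_i}$ is a union of
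$[C_{A_i}:\Gamma_{A_i}]$ cosets of $\Gamma$.\qed

\subsection{The case that some index is infinite.}\label{S:infinite}

Throughout this subsection, $A$ is a side with $[C_A:\Gamma_A]=\infty$.

\begin{lemma}\label{cyclic}
The group $C_A$ is a uniform lattice. It has a normal subgroup $L$ which contains
$\Gamma_A$ with finite index and satisfies $C_A/L\cong\ZZ$.
\end{lemma}

\noindent{\bf Proof:}~To each coset $g\Gamma_A$ in $C_A$ associate the {\em wall}
$g\,\partial A$. Walls belonging to different cosets are counted as different.

\medskip
\noindent{\bf Claim 1:}~{\em A $\Gamma_A$-bounded set $Y$ meets only finitely many
walls.}
\medskip

Choose a compact set $K$ with $Y\cup\partial A\subset\Gamma_AK$. If $g\,\partial A$
meets $Y$, then $g\in\Gamma_Ah\Gamma_A$ for some $h\in C_A$ with
$hK\cap K\neq\emptyset$. There are finitely many such $h$ by Corollary
\ref{discrete}. Each $\Gamma_Ah\Gamma_A$ is a finite union of cosets, because $h$
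commensurates $\Gamma_A$. This proves Claim 1.

\medskip
\noindent{\bf Claim 2:}~{\em If $g\in C_A$ and $g\,\partial A$ misses $\partial A$,
then $gA\subset\inte A$ or $A\subset\inte gA$.}
\medskip

The wall $g\,\partial A$ is connected, so it misses one of the two connected sets $A$
and $\HH\setminus\inte A$. That set lies either in $\inte gA$ or in
$\HH\setminus gA$. Two of the four possibilities are the inclusions claimed. In the
other two, the $\Gamma_A$-bounded set $gA\sd A$ contains $A$ or $\HH\setminus A$,
contrary to Lemma \ref{large}(1). This proves Claim 2.

\medskip

Let $Z$ be the set of walls contained in $A$. For $g\in C_A$, every wall in
$gZ\sd Z$ meets $gA\sd A$, so $gZ\sd Z$ is finite by Claim 1. Therefore
\[
\tau(g)=|gZ\setminus Z|-|Z\setminus gZ|
\]
defines a homomorphism $\tau:C_A\to\ZZ$, whose kernel $L$ contains $\Gamma_A$. If
$g\,\partial A$ misses $\partial A$, then by Claim 2 one of $Z$ and $gZ$ properly
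contains the other, and so $\tau(g)\neq0$. By Claim 1 this happens for all but
finitely many cosets $g\Gamma_A$. Hence $[L:\Gamma_A]<\infty$. As there are
infinitely many cosets, there is also $t\in C_A$ with $tA\subset\inte A$ and
$\tau(t)\neq0$. In particular $C_A/L\cong\ZZ$.

Finally, let $x\in\HH$, and join $x$ by a segment to a point $y\in\partial A$. For
all $n\geq1$ we have $y\in t^{-n}A\setminus t^nA$. For large $n$ the segment misses
the walls $t^{\pm n}\partial A$, by Claim 1, and so $x\in t^{-n}A\setminus t^nA$ too.
Hence $x\in t^k(A\setminus tA)$ for some $k$. Since $A\setminus tA$ is
$\Gamma_A$-bounded, the discrete group $C_A$ acts cocompactly.\qed

\begin{proposition}\label{infinite}
$C(\Gamma)$ is a uniform lattice, and $\Gamma$ is a fibre group.
\end{proposition}

\noindent{\bf Proof:}~The group $L$ is finitely generated, so it has a
characteristic subgroup $L_0$ of finite index which lies in $\Gamma_A$. Then $L_0$ is
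finitely generated and normal in $C_A$. It is infinite, since a lattice is not
virtually cyclic.

We claim that $L_0$ preserves every side. Conjugating a finite generating set of
$L_0$ by elements of the cocompact group $C_A$, we find $\rho$ such that, for every
$x\in\HH$, the group $L_0$ is generated by elements moving $x$ at most $\rho$. Any
side $A'$ contains a point $x$ at distance more than $\rho$ from $\partial A'$. The
corresponding generators lie in $\Gamma$ and keep $x$ in $A'$, so they preserve $A'$,
as claimed.

Thus the kernel of the action of $C(\Gamma)$ on the sides is an infinite normal
subgroup of the lattice $C_A$, and hence a non-elementary Kleinian group. Since
$C(\Gamma)$ normalizes it, $C(\Gamma)$ is discrete by (F3). So $C(\Gamma)$ is a
uniform lattice containing $C_A$ with finite index, and consequently
$[\Gamma:\Gamma_A]<\infty$.

It remains to produce the fibration. The group $L_0$ has finitely many conjugates in
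$C(\Gamma)$, all commensurable with $\Gamma$. Their intersection $\Pi$ is normal in
$C(\Gamma)$, and $\Phi=\Gamma/\Pi$ is finite. By Lemma \ref{cyclic}, $C(\Gamma)/\Pi$ is
virtually infinite cyclic, so it has an infinite cyclic normal subgroup
$\langle z\rangle$ of finite index. Each element of $\Phi$ commutes with $z$ or inverts
it. Let $\Gamma_0<\Gamma$ be the preimage of the centralizer of $z$ in $\Phi$, and let
$\Delta<C(\Gamma)$ be the preimage of $\langle z^2\rangle\Phi$.

The uniform lattice $\Delta$ is torsion-free. Indeed, if $\phi\in\Phi$ and $z^{2k}\phi$
has finite order, then either $k=0$, or $\phi$ inverts $z$ and
$z^{2k}\phi=z^k\phi z^{-k}$. So a torsion element of $\Delta$ is conjugate in
$C(\Gamma)$ to an element of $\Gamma$, and is therefore trivial.

Now $\Gamma_0$ is finitely generated and normal in $\Delta$. Either $\Gamma_0=\Gamma$
and $\Delta/\Gamma_0\cong\ZZ$, or $\Delta/\Gamma_0$ is infinite dihedral and
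$\Gamma/\Gamma_0$ is a subgroup of order two. In both cases $\Gamma$ is a fibre group
by Theorem \ref{fibration}.\qed

\medskip

\noindent{\bf Proof of Theorem \ref{main}:}~By Propositions \ref{finite} and
\ref{infinite}, either $[C(\Gamma):\Gamma]<\infty$, or $C(\Gamma)$ is a lattice and
$\Gamma$ is a fibre group. In both cases $C(\Gamma)$ is discrete. Conversely, let
$\Gamma$ be the group of a fibre in a finite volume manifold $\HH/\Delta$. The group
of a regular fibre is normal in $\Delta$ and has index at most two in $\Gamma$. Hence
$\Delta<C(\Gamma)$, and $[C(\Gamma):\Gamma]=\infty$.\qed

\section{Free groups and parabolics}

The assumptions that $\Gamma$ is not free and has no parabolics were used only in
Lemma \ref{large}. They cannot simply be dropped from that lemma: a handlebody core
has only one side, and a rank two cusp gives a side whose quotient has finite volume.
The conclusion of Theorem \ref{main} is extended to these groups in \cite{Mj1}, by
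means of Cannon--Thurston maps. We do not reprove that extension here.

\begin{thebibliography}{BFML}

\bibitem[A]{A} I. Agol, {\em Tameness of hyperbolic 3-manifolds},
arXiv:math/0405568.

\bibitem[BCM]{BCM} J. Brock, R. Canary and Y. Minsky, {\em The classification of
Kleinian surface groups, II: The Ending Lamination Conjecture}, Ann. of Math.
{\bf 176} (2012), 1--149.

\bibitem[BFML]{BFML} N. Brody, D. Fisher, M. Mj and W. van Limbeek,
{\em Greenberg--Shalom's commensurator hypothesis and applications},
arXiv:2308.07785.

\bibitem[Br]{Br} K. S. Brown, {\em Cohomology of Groups}, Graduate Texts in Math.
{\bf 87}, Springer, 1982.

\bibitem[CG]{CG} D. Calegari and D. Gabai, {\em Shrinkwrapping and the taming of
hyperbolic 3-manifolds}, J. Amer. Math. Soc. {\bf 19} (2006), 385--446.

\bibitem[Ca]{Ca} R. D. Canary, {\em A covering theorem for hyperbolic 3-manifolds
and its applications}, Topology {\bf 35} (1996), 751--778.

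\bibitem[FML]{FML} D. Fisher, M. Mj and W. van Limbeek, {\em Commensurators of
normal subgroups of lattices}, arXiv:2202.04027.

\bibitem[Gr]{Gr} L. Greenberg, {\em Commensurable groups of Moebius
transformations}, in Discontinuous Groups and Riemann Surfaces, Ann. of Math.
Studies {\bf 79} (1974), 227--237.

\bibitem[He]{He} J. Hempel, {\em 3-Manifolds}, Ann. of Math. Studies {\bf 86},
Princeton Univ. Press, 1976.

\bibitem[HJ]{HJ} J. Hempel and W. Jaco, {\em Fundamental groups of 3-manifolds
which are extensions}, Ann. of Math. {\bf 95} (1972), 86--98.

\bibitem[KM]{KM} T. Koberda and M. Mj, {\em Commensurators of thin normal subgroups
and abelian quotients}, arXiv:1907.04129.

\bibitem[KS]{KS} N. Korevaar and R. Schoen, {\em Global existence theorems for
harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. {\bf 5} (1997),
333--387.

\bibitem[LLR]{LLR} C. J. Leininger, D. D. Long and A. W. Reid, {\em Commensurators
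of finitely generated nonfree Kleinian groups}, Algebr. Geom. Topol. {\bf 11}
(2011), 605--624.

\bibitem[Ma]{Ma} G. A. Margulis, {\em Discrete Subgroups of Semisimple Lie Groups},
Springer, 1991.

\bibitem[Mi]{Mi} Y. Minsky, {\em The classification of Kleinian surface groups, I:
Models and bounds}, Ann. of Math. {\bf 171} (2010), 1--107.

\bibitem[Mj1]{Mj1} M. Mj, {\em On discreteness of commensurators}, Geom. Topol.
{\bf 15} (2011), 331--350.

\bibitem[Mj2]{Mj2} M. Mj, {\em Cannon--Thurston maps for surface groups}, Ann. of
Math. {\bf 179} (2014), 1--80.

\bibitem[Mj3]{Mj3} M. Mj, {\em Ending laminations and Cannon--Thurston maps}, Geom.
Funct. Anal. {\bf 24} (2014), 297--321.

\bibitem[Re]{Re} D. Revuz, {\em Markov Chains}, 2nd ed., North-Holland, 1984.

\bibitem[Sc]{Sc} G. P. Scott, {\em Compact submanifolds of 3-manifolds}, J. London
Math. Soc. {\bf 7} (1973), 246--250.

\bibitem[SW]{SW} G. P. Scott and C. T. C. Wall, {\em Topological methods in group
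theory}, in Homological Group Theory, London Math. Soc. Lecture Note Ser. {\bf 36}
(1979), 137--203.

\bibitem[Sh]{Sh} Y. Shalom, {\em Rigidity of commensurators and irreducible
lattices}, Invent. Math. {\bf 141} (2000), 1--54.

\bibitem[ST]{ST} Y. Shalom and T. Tao, {\em A finitary version of Gromov's
polynomial growth theorem}, Geom. Funct. Anal. {\bf 20} (2010), 1502--1547.

\bibitem[St1]{St1} J. Stallings, {\em On fibering certain 3-manifolds}, in Topology
of 3-Manifolds and Related Topics, Prentice-Hall, 1962, 95--100.

\bibitem[St2]{St2} J. Stallings, {\em On torsion-free groups with infinitely many
ends}, Ann. of Math. {\bf 88} (1968), 312--334.

\bibitem[Su]{Su} D. Sullivan, {\em Growth of positive harmonic functions and
Kleinian group limit sets of zero planar measure and Hausdorff dimension two}, in
Geometry Symposium Utrecht 1980, Lecture Notes in Math. {\bf 894} (1981), 127--144.

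\end{thebibliography}

\end{document}
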